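\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\sect}[1]{\vskip 8mm\noindent{\large\bf #1}\par}
\newcommand{\subs}[1]{\vskip 4mm\noindent{\bf #1}\par}
\newcommand{\stat}[2]{\par\noindent{\bf #1.---} {\it #2}\par}
\newcommand{\pf}[1]{\par\noindent{\bf #1:} }
\newcommand{\fin}{\par\noindent$\Box$\par}

\begin{document}

\begin{center}
{\LARGE On an equivariant version\\[2mm] of Ihara's constant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf R\'esum\'e}
{\small Nous montrons que, si $q\ge49$ est un carr\'e, tout groupe fini agit fid\`element sur une suite de courbes sur $\F_q$ qui atteint les deux tiers de la borne de Drinfeld--Vl\u{a}du\c{t}. Sur un corps fini quelconque, nous obtenons une minoration ind\'ependante du corps et du groupe. Quitte \`a perdre un facteur absolu, on peut prescrire exactement le groupe d'automorphismes.}

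\centerline{\bf Abstract}
{\small We study how many rational points a curve over $\F_q$ can have, relative to its genus, when a given finite group $G$ acts on it. If $q\ge 49$ is a square, we show that two thirds of the Drinfeld--Vl\u{a}du\c{t} bound is attained for every $G$. Over an arbitrary finite field, we obtain a positive lower bound which depends neither on $q$ nor on $G$. At the cost of an absolute factor, $G$ can be made the full automorphism group. We also give an explicit curve whose \'etale Galois covers split at a fixed point have groups containing every finite group, and codes with any prescribed group of symmetries which beat the Gilbert--Varshamov bound for every square $q\ge169$.}

\sect{1.--- Introduction.}

Ihara's constant measures how many rational points a curve\footnote{Curves are smooth, projective and geometrically connected.} of large genus can have over the finite field $\F_q$:
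$$A(q)=\limsup_{g(Y)\to\infty}\frac{\#Y(\F_q)}{g(Y)}.$$
Drinfeld and Vl\u{a}du\c{t} \cite{DV83} proved that $A(q)\le\sqrt q-1$. Equality holds when $q$ is a square, by Ihara \cite{Iha81} and Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ82}. For arbitrary $q$, Serre \cite{Ser83} proved that $A(q)\ge c\log q$ with an absolute constant $c>0$.

Given a finite group $G$, let $A(q,G)$ be the same upper limit, taken over the curves on which $G$ acts faithfully by $\F_q$-automorphisms. We consider the following problem: {\it can $A(q,G)$ become arbitrarily small as $G$ varies and, if not, does it have the order of magnitude of $A(q)$?} The difficulty is that a $G$-cover of a curve of large genus multiplies the genus by roughly $|G|$ or more, whereas a rational point is expected to split in it only with probability $1/|G|$.

The known families of curves with many points settle this for particular groups. For square $q$, one has $A(q,G)=A(q)$ if $G$ acts on the modular towers. These are built from matrix groups of size $2$, and they include the explicit tower of Garcia and Stichtenoth (see \cite{GS95}, \cite{Elk01}, and \cite{Sti06} for a Galois tower). Class field towers provide solvable groups. Larger matrix groups appear in the towers of Frey, Kani and V\"olklein \cite{FKV99} and of Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS15}. However, the size of the matrices is fixed in each tower, so that each tower involves only finitely many alternating groups. We know of no earlier lower bound for $A(q,G)$ which is uniform in $G$, even for one value of $q$.

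Our main result is that, for square $q$, symmetry costs at most one third of the points.

\stat{Theorem 1}{If $q\ge49$ is a square, then, for every finite group $G$,
$$\tfrac23(\sqrt q-1)<A(q,G)\le\sqrt q-1.$$}

The curves come from Lang's equation $\Phi^{(q)}=C\Phi$, which Nori \cite{Nor94} used to construct covers of the affine line. We take $C=M(x^{\sqrt q})^{-1}M(x)$, where $M$ is a quadratic polynomial whose coefficients are matrices of arbitrarily large size. The shape of $C$ forces about $\sqrt q$ points to split, and the ramification can be bounded independently of the size. A variant shows that $A(q,G)$ stays away from zero over every finite field.

\stat{Theorem 2}{For every prime power $q$ and every finite group $G$,
$$A(q,G)\ge\frac{A(q)}{17+8A(q)}.$$
In particular, $A(q,G)$ is bounded below by a positive absolute constant.}

Next, let $A^*(q,G)$ be defined like $A(q,G)$, with the added requirement that $G$ be the whole automorphism group of the curve over $\overline{\F}_q$. Madden and Valentini \cite{MV83} constructed curves with prescribed automorphism group over algebraically closed fields. Their approach can be made compatible with counting points.

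\stat{Theorem 3}{For every prime power $q$ and every finite group $G$, one has $A^*(q,G)\ge A(q,G)/18$.}

Finally, the ramification in our construction can be absorbed by one fixed curve. In the language of \cite{FKV99}, the next theorem gives a curve whose $\F_q$-rational geometric fundamental group involves every finite group.

\stat{Theorem 4}{Let $q=r^2\ge49$, and let $X$ be the curve $y^{r+1}=x^r-x$ over $\F_q$. Every finite group is contained in the group of an \'etale Galois cover of $X$ in which the point at infinity splits completely.}

We do not determine the exact value of $A(q,G)$, and the bound of Theorem 2 does not tend to infinity with $q$. Section 2 contains two general lemmas. Theorems 1 and 4 are proved in Section 3, and Theorem 2 in Section 4. Section 5 contains the proof of Theorem 3 and the application to codes.

\sect{2.--- Some properties of Lang's equation.}

In this section, $r$ is a power of a prime $p$. For a matrix or a vector $\Phi$ over a commutative ring of characteristic $p$, we write $\Phi^{(r)}$ for the result of raising each entry to the power $r$.

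\subs{2.1.--- Terminology.}

Let $K$ be a field containing $\F_r$, and let $C\in\GL_n(K)$. The map $\Phi\mapsto\Phi^{(r)}\Phi^{-1}$ is a finite \'etale cover of $\GL_n$ by itself, and likewise for $\SL_n$ \cite{Lan56}. Hence there is $\Phi\in\GL_n(K^\sep)$ with $\Phi^{(r)}=C\Phi$. Its columns form an $\F_r$-basis of
$$V_r(C)=\{v\in(K^\sep)^n : v^{(r)}=Cv\},$$
and the absolute Galois group of $K$ acts on this space. The {\it splitting field} of $C$ is the fixed field of the elements which act trivially. The {\it projective splitting field} is the fixed field of those which act by scalars. We will use two facts.

a) The projective splitting field does not change if $C$ is multiplied by $\lambda\in K^*$. Indeed, $V_r(\lambda C)=\lambda^{1/(r-1)}V_r(C)$.

b) Let $K=k((t))$ with $k$ finite. If $C\in\GL_n(k[[t]])$, the splitting field is unramified. If moreover $C\equiv1\bmod t$, it equals $K$, because the contraction $\Phi\mapsto C^{-1}\Phi^{(r)}$ has a unique fixed point $\Phi\equiv1\bmod t$.

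For a finite separable extension $L$ of $K=k((t))$, with ramification index $e$ and different exponent $d$, we put $\delta(L/K)=d/e$. By transitivity of the different, $\delta$ does not increase when $L$ is replaced by a subextension. For a Galois cover $Y\to X$ with group $\Gamma$, the Riemann--Hurwitz formula reads
$$2g(Y)-2=|\Gamma|\Big(2g(X)-2+\sum_Q\delta_Q\deg Q\Big),$$
where $Q$ runs through the places of $X$.

\subs{2.2.--- A bound for the different.}

The following bound does not depend on $n$. It is the equal characteristic form of Fontaine's bound \cite{Fon85}, and results of this kind are due to Taguchi \cite{Tag92} and Abrashkin \cite{Abr06}. We include a short proof, which measures ramification by a radius of convergence, in the spirit of \cite{AS02}.

\stat{Lemma 5}{Let $K=k((t))$, with $k\supseteq\F_r$ finite. Let $C\in\GL_n(K)$, and let $h\ge1$ be an integer such that $C$ and $t^hC^{-1}$ have entries in $k[[t]]$. Then the splitting field $L$ of $C$ satisfies $\delta(L/K)<hr/(r-1)$.}

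\pf{Proof} Since $L/K$ is separable, the Taylor map $u(t)\mapsto u(t+\varepsilon)$ extends uniquely to a ring homomorphism $\tau:L\to L[[\varepsilon]]$ with $\tau(u)\equiv u\bmod\varepsilon$. The coefficient of $\varepsilon$ in $\tau(u)$ is $du/dt$. Put
$$R=|t|^{hr/(r-1)},\qquad\eta=|t|^{h/(r-1)},\qquad\Big\|\sum u_i\varepsilon^i\Big\|=\sup_i|u_i|R^i.$$
The norm of a matrix is the largest norm of an entry. The non-zero numbers $|u_i|R^i$ lie in a discrete subgroup of $\mathbb R_{>0}$. A finite supremum is therefore attained, and the usual proof of Gauss's lemma shows that the norm is multiplicative on series of finite norm. As $R\le|t|$, we have $\|\tau(u)\|=|u|$ for $u\in K$.

Choose $\Phi\in\GL_n(L)$ with $\Phi^{(r)}=C\Phi$, and put $H=\tau(\Phi)\Phi^{-1}$. Then $H\equiv1\bmod\varepsilon$ and $H^{(r)}C=\tau(C)H$, that is,
$$H-1=\tau(C)^{-1}\big(C-\tau(C)\big)+\tau(C)^{-1}(H-1)^{(r)}C.$$
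The first term on the right has norm at most $|t|^{-h}R=\eta$. Suppose that the truncation of $H-1$ modulo $\varepsilon^j$ has norm at most $\eta$, as it does for $j=1$. Then the truncation of the second term modulo $\varepsilon^{rj}$ has norm at most $|t|^{-h}\eta^r=\eta$. By induction, $\|H-1\|\le\eta$.

So $\tau(\Phi)=H\Phi$ has finite norm. The entries of $\Phi$ generate the $K$-algebra $L$, and hence $\|\tau(u)\|$ is finite for all $u\in L$. Thus $u\mapsto\|\tau(u)\|$ is an absolute value on $L$ extending that of $K$. By uniqueness, it equals $|\cdot|$. For a uniformizer $\varpi$ of $L$, this gives $|d\varpi/dt|\,R\le|\varpi|$. The different is generated by $dt/d\varpi$, so $d+1\le ehr/(r-1)$.
\fin

\subs{2.3.--- Stable subspaces.}

\stat{Lemma 6}{Let $F=\F_q(x)$ and $C\in\GL_n(F)$. Suppose that, for some $\lambda\in F^*$, the entries of $\lambda C$ are polynomials of degree at most $D$, where $D<q-1$. If $W$ is a Galois-stable subspace of $V_q(C)$, then the $F^\sep$-span of $W$ has a basis in $\F_q^n$, and it is stable under $C$.}

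\pf{Proof} We may assume that $W\ne0$. By Galois descent, the span of $W$ is defined over $F$. It therefore defines a subbundle $\mathcal E$ of the trivial bundle $\mathcal O^n$ on $\PP^1$. Write $\mathcal E\cong\bigoplus_i\mathcal O(-m_i)$, where $m_i\ge0$, and let $m=\max_im_i$.

The span of the vectors $v^{(q)}=Cv$, for $v\in W$, corresponds to the pull-back $\mathcal E'\cong\bigoplus_i\mathcal O(-qm_i)$ of $\mathcal E$ by $x\mapsto x^q$. So $\lambda C$ induces a generically surjective map $\mathcal E(-D)\to\mathcal E'$. In particular, some $\mathcal O(-m_i-D)$ maps non-trivially to $\mathcal O(-qm)$, which gives $qm\le m+D$. Hence $m=0$. Thus $\mathcal E$ is spanned by constant vectors, and $\mathcal E'=\mathcal E$.
\fin

\sect{3.--- Covers of the line with five branch points.}

Throughout this section, $q=r^2$ with $r\ge7$, and $F=\F_q(x)$. Our aim is the following statement.

\stat{Theorem 7}{Let $S$ be a set of five elements of $\F_q$ which is stable under $a\mapsto a^r$. For arbitrarily large $n$, there is a Galois cover $Y\to\PP^1$ over $\F_q$, with group $\Gamma$, such that:

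\noindent{\rm1)} $\Gamma$ contains the alternating group $\mathfrak A_n$,

\noindent{\rm2)} the cover is unramified outside $S$, and the points of $\PP^1(\F_r)\setminus S$ split completely,

\noindent{\rm3)} the points of $Y$ above $S\cap\F_r$ are $\F_q$-rational, with ramification indices dividing $r+1$,

\noindent{\rm4)} $\delta_a<r/(r-1)$ for every $a\in S\setminus\F_r$.}

We first deduce Theorems 1 and 4. Recall that a finite group $G$ embeds in $\mathfrak A_n$ when $n\ge|G|+2$.

\pf{Proof of Theorem 1} Let $S$ consist of one element of $\F_r$ and two pairs of conjugate elements of $\F_q\setminus\F_r$. The curves of Theorem 7 then satisfy
$$\#Y(\F_q)\ge|\Gamma|\Big(r+\frac1{r+1}\Big)$$
and
\begin{equation}\label{genus}
2g(Y)-2\le|\Gamma|\Big(-2+\frac{4r}{r-1}+\frac r{r+1}\Big)=|\Gamma|\,\frac{3r^2+3r+2}{r^2-1}.
\end{equation}
As $n$ grows, the number of points tends to infinity. By the Weil bound, so does the genus. Since $G\subseteq\Gamma$ for large $n$, we obtain
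$$A(q,G)\ge\frac{2(r^2+r+1)}{3r^2+3r+2}\,(r-1)>\frac23\,(r-1).$$
The upper bound is that of \cite{DV83}.
\fin

\pf{Proof of Theorem 4} Apply Theorem 7 with $S\subseteq\F_r$ and $n>\max(r+1,|G|+1)$. The map $x:X\to\PP^1$ has degree $r+1$ and is totally ramified above $S$. By 2), 3) and Abhyankar's lemma, the compositum of $\F_q(X)$ and $\F_q(Y)$ is unramified over $\F_q(X)$. The point at infinity of $X$ splits completely in it, by 2). Its Galois group is a subgroup of $\Gamma$ of index at most $r+1$. This subgroup contains $\mathfrak A_n$, because $\mathfrak A_n$ has no proper subgroup of index less than $n$.
\fin

We now prove Theorem 7. As $S$ has odd cardinality, it contains an element $c$ of $\F_r$. We write $S=\{a,a',b,b',c\}$, and we let $f\in\F_r[x]$ be the monic quintic with these roots.

\subs{3.1.--- Construction of the cover.}

\stat{Lemma 8}{For arbitrarily large $n$, there is a monic polynomial $M(x)$ of degree $2$, whose coefficients are $n\times n$ matrices over $\F_q$, such that:

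\noindent{\rm(M1)} $M^\sharp=fM^{-1}$ is a polynomial, necessarily of degree $3$,

\noindent{\rm(M2)} $c$ is a simple root of $\det M$,

\noindent{\rm(M3)} no proper non-zero subspace of $\F_q^n$ is stable under the coefficients of $M$.}

\pf{Proof} Let $k\ge6$ be even, and index the basis $(e_i)$ of $\F_q^k$ by $\mathbb Z/k\mathbb Z$. Define two matrices by
$$M_1e_i=\begin{cases}ae_i+e_{i+1}&(i\text{ odd}),\\a'e_i&(i\text{ even}),\end{cases}
\qquad
M_2e_i=\begin{cases}ce_1&(i=1),\\be_i&(i\text{ odd},\ i\ne1),\\b'e_i+e_{i+1}&(i\text{ even}).\end{cases}$$
Both are block diagonal. The blocks are indexed by the pairs $\{i,i+1\}$, with $i$ odd for $M_1$ and $i$ even for $M_2$. Each block has two distinct eigenvalues, so both matrices are diagonalizable. It follows that $M_0(x)=(x-M_1)(x-M_2)$ satisfies (M1) and (M2). The kernel of $M_0(c)$ is spanned by $e_1$.

Let $W$ be maximal among the proper subspaces which are stable under the coefficients of $M_0$. In particular, $W$ is stable under $T=M_1+M_2$. We have $Te_i\in e_{i+1}+\F_qe_i$ for all $i$, so $e_1$ is a cyclic vector for $T$. Hence $e_1\notin W$, and $M_0(c)$ is bijective on $W$. Therefore the polynomial $M$ induced by $M_0$ on $\F_q^k/W$ satisfies (M1), (M2) and (M3). It remains to bound $\dim W$.

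Let $\xi$ be a non-zero linear form with $\xi M_0(c)=0$. It vanishes on $M_0(c)W=W$. The form $\xi(c-M_1)$ is a left eigenvector of $M_2$ for the eigenvalue $c$, so it is a combination of $e_0^*$ and $e_1^*$. Hence $\xi$ is a combination of $e_{-1}^*,e_0^*,e_1^*,e_2^*$. Since $e_i^*T\in e_{i-1}^*+\F_qe_i^*$, we can write $\xi=e_2^*h(T)$, where $h$ is a non-zero polynomial of degree at most $3$. For the same reason, the forms $e_2^*T^j$ span the dual space. They all vanish on $h(T)W$, so $h(T)W=0$. As $T$ has a cyclic vector, this gives $\dim W\le3$.
\fin

Fix such a polynomial $M$, with $n\ge9$, and put
$$C=M(x^r)^{-1}M(x)\in\GL_n(F),\qquad V=V_q(C).$$
Let $\widetilde\Gamma\subseteq\GL(V)$ be the image of the absolute Galois group of $F$, and let $\Gamma$ be its image in $\mathrm{PGL}(V)$. We define $Y\to\PP^1$ to be the cover given by the projective splitting field of $C$. Its group is $\Gamma$.

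\subs{3.2.--- Local study.}

Both $M(x)$ and $M(x^r)$ are invertible on $\mathbb A^1\setminus S$, and $C$ takes the value $1$ on $\F_r\setminus S$. The matrix $x^{2r-2}C$ takes the value $1$ at infinity. Facts a) and b) of \S2.1 now give assertion 2). In particular, $Y$ has a rational point, so it is geometrically connected.

Assertion 3) follows from the next lemma. A {\it homology} is a diagonalizable automorphism $\gamma$ of a vector space such that $\gamma-1$ has rank one.

\stat{Lemma 9}{Let $x_0\in S\cap\F_r$ and $t=x-x_0$. The splitting field of $C$ over $\F_q((t))$ is contained in $\F_q((s))$, where $s^{r+1}=t$. If $x_0=c$, a generator of the inertia group acts on $V$ as a homology of order $r+1$.}

\pf{Proof} For an idempotent matrix $P$ and a scalar $u$, write $u^P=1-P+uP$. By (M1), the elementary divisors of $M$ over $\F_q[[t]]$ are equal to $1$ or $t$. Hence
$$M(x)=U_1(t)\,t^P\,U_2(t),$$
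where $U_1,U_2\in\GL_n(\F_q[[t]])$ and $P$ is a diagonal idempotent. If $x_0=c$, then $P$ has rank one by (M2). Since $x^r=x_0+t^r$, we also have $M(x^r)=U_1(t^r)\,t^{rP}\,U_2(t^r)$. Put
$$E_1=U_1(t^r)^{-1}U_1(t),\qquad E_2=U_2(t^q)U_2(t^r)^{-1}.$$
Then $E_1\equiv1\bmod s^{r+1}$ and $E_2\equiv1\bmod s^{q+r}$. The substitution $z=s^PU_2(t)v$ turns the equation $v^{(q)}=Cv$ into $z^{(q)}=C_1z$, where
$$C_1=s^{qP}E_2\,t^{-rP}E_1\,t^Ps^{-P}=\big(s^{qP}E_2s^{-qP}\big)\big(s^{-rP}E_1s^{rP}\big).$$
Conjugation by $s^{jP}$ lowers valuations by at most $|j|$, so $C_1\equiv1\bmod s$. By fact b), there is a unique $Z\in\GL_n(\F_q[[s]])$ with $Z\equiv1\bmod s$ and $Z^{(q)}=C_1Z$. The columns of $\Phi=U_2(t)^{-1}s^{-P}Z$ form a basis of $V$. This proves the first claim.

Let $\zeta\in\F_q^*$ have order $r+1$. Since $\zeta^q=\zeta^{-r}=\zeta$, we have $C_1(\zeta s)=\zeta^PC_1(s)\zeta^{-P}$. By uniqueness, $Z(\zeta s)=\zeta^PZ(s)\zeta^{-P}$. Hence $\Phi(\zeta s)=\Phi(s)\zeta^{-P}$, which proves the second claim.
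\fin

For assertion 4), we pass to an equation for the $r$-th power map. Let $\overline M$ and $\overline M^\sharp$ be obtained from $M$ and $M^\sharp$ by applying $u\mapsto u^r$ to the constants, so that $\overline M(x)^{(r)}=M(x^r)$. As $f\in\F_r[x]$, we have $\overline M\,\overline M^\sharp=f$. Put
$$B=\begin{pmatrix}0&\overline M^\sharp\\M&0\end{pmatrix},\qquad\text{so that}\qquad fB^{-1}=\begin{pmatrix}0&M^\sharp\\\overline M&0\end{pmatrix}.$$
The space $V_r(B)$ consists of the pairs $(v,w)$ with $v^{(r)}=\overline M^\sharp w$ and $w^{(r)}=Mv$. Eliminating $w$ gives $v^{(q)}=f^rCv$, so $(v,w)\mapsto v$ is a Galois-equivariant bijection from $V_r(B)$ to $V_q(f^rC)$. By fact a), the splitting field of $B$ contains $\F_q(Y)$. The roots of $f$ are simple, so Lemma 5 applies to $B$ with $h=1$ at each of them. This gives assertion 4).

\subs{3.3.--- The Galois group.}

\stat{Lemma 10}{The group $\widetilde\Gamma$ is irreducible on $V$, and it does not permute the summands of any non-trivial direct sum decomposition of $V$.}

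\pf{Proof} Let $\theta$ be either the standard representation of $\GL_n$ or its representation by conjugation on $n\times n$ matrices. The Galois module $V_q(\theta(C))$ is $V$ in the first case and $\mathrm{End}(V)$ in the second. The matrices $C$ and $C^{-1}$ are scalar multiples of $M^\sharp(x^r)M(x)$ and $M^\sharp(x)M(x^r)$, which have degrees $3r+2$ and $2r+3$. Since $r\ge7$, we have $5r+5<q-1$. So Lemma 6 applies to $\theta(C)$ in both cases.

Let $W$ be a Galois-stable subspace of $V_q(\theta(C))$. By Lemma 6, it has the same span over $F^\sep$ as a subspace $W_0$ of constant vectors, and $\theta(C)$ preserves this span. Consider the morphism $\psi:x\mapsto\theta(M(x))W_0$ from $\PP^1$ to a Grassmannian. By the definition of $C$, it satisfies $\psi(x^r)=\psi(x)$. Comparing degrees shows that $\psi$ is constant. As $M$ is monic, $\psi(\infty)=W_0$. Hence $\theta(M(x))$ preserves the span of $W_0$.

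For the standard representation, (M3) now shows that $W$ is $0$ or $V$.

Suppose next that $\widetilde\Gamma$ permutes the non-zero summands of $V=V_1\oplus\dots\oplus V_k$. Take for $W\subseteq\mathrm{End}(V)$ the algebra spanned by the $k$ projectors. Then $W_0$ is an \'etale $\F_q$-algebra of matrices, of dimension $k$. The primitive idempotents $\pi_1,\dots,\pi_k$ of $W_0\otimes F^\sep$ therefore have entries in $\overline\F_q$. Conjugation by $M(x)$ permutes them. If $M(x)\pi_i=\pi_jM(x)$, the leading coefficients give $i=j$. So $W_0$ commutes with the coefficients of $M$. By (M3) and Schur's lemma, the commutant of these coefficients is a division algebra. It acts on $\ker M(c)$, which is a line by (M2), so it equals $\F_q$. Hence $k=1$.
\fin

We use the following part of the classification of finite reflection groups, due to Wagner \cite{Wag78} (see also \cite{ZS81}):

{\it A finite irreducible subgroup of $\GL_n(\overline\F_p)$, with $n\ge9$, which is generated by homologies of order greater than $2$, contains a conjugate of $\SL_n$ or of $\mathrm{SU}_n$ over some finite field of characteristic $p$.}\footnote{Such a group is automatically primitive, because a homology of order greater than $2$ fixes each summand of any decomposition whose summands it permutes.}

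Let $\gamma\in\widetilde\Gamma$ be the homology given by Lemma 9, and let $\Delta$ be the subgroup generated by its conjugates. By Clifford's theorem and Lemma 10, $V$ is a direct sum of isomorphic simple $\Delta$-modules. There is only one summand, because $\gamma-1$ has rank one. The division algebra $\mathrm{End}_\Delta(V)$ acts on the image of $\gamma-1$, so it equals $\F_q$. Thus $\Delta$ is absolutely irreducible, and the result above applies to it.

In a suitable basis, both $\SL_n$ and $\mathrm{SU}_n$ contain the even permutation matrices, and the only scalar among these is $1$. Hence $\Gamma$ contains $\mathfrak A_n$. This is assertion 1), and Theorem 7 is proved.

\noindent{\bf Remark:} With only the four branch points outside $\F_r$, the count in the proof of Theorem 1 would give $r-1$, which is the Drinfeld--Vl\u{a}du\c{t} bound. The fifth point supplies the homology and the irreducibility in large dimension, and it is responsible for the factor $2/3$. We do not know whether this loss is necessary.

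\sect{4.--- The case of an arbitrary finite field.}

Now let $q$ be any prime power. We construct a cover of $\mathbb A^4$ and pull it back to a curve with many points. Let $n\ge4$, and let $E_{i,j}$ ($0\le i,j\le n$) be the matrix units. The four matrices
$$B_1=\sum_{\substack{1\le j<n\\j\text{ odd}}}E_{j,j+1},\qquad B_2=\sum_{\substack{1\le j<n\\j\text{ even}}}E_{j,j+1},\qquad B_3=E_{0,1},\qquad B_4=E_{n,0}$$
have square zero. For $u=(u_1,\dots,u_4)$, put $C(u)=(1+u_1B_1)\cdots(1+u_4B_4)$. The variety
$$\mathcal Z=\{(u,\Phi)\in\mathbb A^4\times\SL_{n+1} : \Phi^{(q)}=C(u)\Phi\}$$
is an \'etale torsor over $\mathbb A^4$ under $\Lambda=\SL_{n+1}(\F_q)$, which acts on $\Phi$ on the right.

\stat{Lemma 11}{The variety $\mathcal Z$ is geometrically connected.}

\pf{Proof} Let $H\subseteq\Lambda$ be the stabilizer of the geometric component of $(0,1)$. For each $i$, this component contains the affine line parametrized by $\Phi=1+yB_i$, with $u_i=y^q-y$ and the other $u_j$ equal to zero. Hence $H$ contains $1+yB_i$ for all $y\in\F_q$.

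Consider the forms $\xi$ in the span of $e_1^*,\dots,e_n^*$ such that $1+ye_0\xi\in H$ for all $y\in\F_q$. They form a subspace which contains $e_1^*$. Conjugation by $1+B_1$ and $1+B_2$ shows that it is stable under right multiplication by $B_1$ and $B_2$. So it contains $e_1^*,\dots,e_n^*$, and $H$ contains $1+yE_{0,j}$ for all $j\ge1$. The same argument, starting from $B_4$, shows that $H$ contains all the $1+yE_{j,0}$. These matrices generate $\Lambda$, so $H=\Lambda$.
\fin

\pf{Proof of Theorem 2} Fix $n$ such that $G$ embeds in $\Gamma=\mathrm{PSL}_{n+1}(\F_q)$. Let $X$ run through a sequence of curves, of genus $g\to\infty$ and with $N$ rational points, such that $N/g\to A(q)$. Put $d=\lceil\sqrt g\,\rceil$ and $m=N+|\Lambda|d+2g$.

Take $g$ large. By Lemma 11 and the Chebotarev theorem over finite fields, every conjugacy class of $\Lambda$ is the Frobenius class of a point of $\mathbb A^4(\F_{q^d})$. By the Weil bound, $X$ has at least $|\Lambda|$ places of degree $d$, and it has a place $Q$ of degree $m$. Choose one place of degree $d$ for each conjugacy class. By Riemann--Roch, a function in $L(Q)$ can take arbitrary values at these places and at the rational points. So there is $u\in L(Q)^4$ which vanishes on $X(\F_q)$ and sends each chosen place to a point with the corresponding Frobenius class.

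The Galois group of the splitting field of $C(u)$ over $\F_q(X)$ is a subgroup of $\Lambda$ which meets every conjugacy class. By Jordan's lemma, it equals $\Lambda$. Let $Y\to X$ be the $\Gamma$-cover given by the projective splitting field. By fact b), it is unramified outside $Q$, and all rational points of $X$ split completely in it. In particular, $Y$ is geometrically connected.

Let $t$ be a uniformizer at $Q$. Then $t^4C(u)$ and $t^4C(u)^{-1}$ are integral at $Q$. Fact a) and Lemma 5, applied to $t^4C(u)$ with $h=8$, give $\delta_Q<8q/(q-1)\le16$. Hence
$$\#Y(\F_q)=|\Gamma|N,\qquad g(Y)-1\le|\Gamma|(g-1+8m)=|\Gamma|\big(17g+8N+o(g)\big).$$
Letting $g\to\infty$ gives the stated inequality. The last assertion of the theorem follows from Serre's bound for $A(q)$.
\fin

\sect{5.--- Applications to automorphism groups and to codes.}

\subs{5.1.--- Proof of Theorem 3.}

We remove the unwanted automorphisms by passing to a cover which has no automorphisms of its own, and whose branch points are moved by each of them. This method is known. It is used over arbitrary fields by Deschamps and Legrand \cite[\S2.1]{DL18}, who follow M.~Fried, and the use of the genus to recognize a subfield goes back to \cite{MV83}. Here we must also keep track of the rational points. Theorem 3 follows at once from the next statement.

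\stat{Proposition 12}{Fix $q$ and $G$. Let $Y$ be a curve over $\F_q$, of sufficiently large genus $g$, on which $G$ acts faithfully. Then there is a curve $Y'$ over $\F_q$, with an action of $G$, such that
$$\Aut(Y'_{\overline\F_q})=G,\qquad\#Y'(\F_q)\ge\tfrac12\#Y(\F_q),\qquad6g<g(Y')\le9g+2|G|+12.$$}

Put $X=Y/G$, $\mathcal A=\Aut(Y_{\overline\F_q})$ and $m=\lceil(3g+7)/|G|\rceil$. We first choose the branch points.

\stat{Lemma 13}{For large $g$, there is a place $Q$ of $X$, of degree $m$ and unramified in $Y$, such that the set $Q_Y\subseteq Y(\overline\F_q)$ of points above $Q$ has stabilizer $G$ in $\mathcal A$.}

\pf{Proof} The Frobenius permutation $\varphi$ of $Y(\overline\F_q)$ normalizes $\mathcal A$ and commutes with $G$. Let $y$ be a point above a place $Q$ of degree $m$. Then $Q_Y$ consists of the points $\gamma\varphi^j(y)$, with $\gamma\in G$ and $|j|\le m/2$. If $Q$ is ramified, or if an element of $\mathcal A\setminus G$ preserves $Q_Y$, then
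$$\beta(y)=\varphi^j(y)\qquad\text{for some }\beta\in\mathcal A\setminus\{1\}\text{ and }|j|\le m/2.$$
Since $\varphi$ normalizes $\mathcal A$, we may assume that $j\ge0$, after changing $\beta$. By Weil's bound for correspondences, each such equation has at most $1+q^j+2gq^{j/2}\le(2g+2)q^{m/2}$ solutions. Moreover $|\mathcal A|=O(g^4)$ by \cite{Sti73}. So $O(g^6q^{m/2})$ places are excluded. As $m\ge3g/|G|$, this is less than the number of places of degree $m$, which is $(1+o(1))q^m/m$.
\fin

\pf{Proof of Proposition 12} Let $Q$ be as in Lemma 13. Let $Q'$ be a place of $X$ of degree $\lceil\sqrt g\,\rceil$ which is unramified in $Y$. It exists for large $g$ by the Weil bound, since only $O(g)$ places ramify. We have $g(X)\le1+g/|G|$, so $\deg(Q-2Q')\ge2g(X)$ for large $g$.

By Riemann--Roch, there is $u_0\in L(Q)$ with a simple zero at $Q'$, and evaluation at any rational point of $X$ maps $L(Q-2Q')$ onto $\F_q$. Every $u\in u_0+L(Q-2Q')$ has a simple zero at $Q'$. It is thus non-constant, and its divisor of poles is $Q$. For such a function $u$, define a separable cover $Y'\to Y$ by
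$$z^3+z^2=u.$$
The group $G$ acts on $Y'$ by fixing $z$.

The cover is totally ramified at the points of $Q_Y$, so $Y'$ is geometrically connected. It is totally ramified nowhere else, because $z^3+z^2-\lambda$ never has a triple root. Above $Q'$, the ramification indices are $2$ and $1$. Hence the cover is not Galois over $\overline\F_q$ and, being cubic, it has no non-trivial deck transformation.

The function $z$ has degree $|G|m$ on $Y'$. The Riemann--Hurwitz formula and Castelnuovo's inequality\footnote{If a function field is generated by two subfields of indices $n_1,n_2$ and genera $g_1,g_2$, then its genus is at most $n_1g_1+n_2g_2+(n_1-1)(n_2-1)$. See \cite[Theorem 3.11.3]{Sti09}.} give
$$6g+5\le3g-2+|G|m\le g(Y')\le3g+2(|G|m-1)\le9g+2|G|+12.$$

Let $\alpha$ be an automorphism of $Y'$ over $\overline\F_q$. If $\alpha$ did not preserve the subfield $\overline\F_q(Y)$, this subfield and its image would generate $\overline\F_q(Y')$. Castelnuovo's inequality would then give $g(Y')\le6g+4$, which is false. So $\alpha$ induces an element of $\mathcal A$. This element preserves the set $Q_Y$ of totally ramified points, and hence lies in $G$. As there is no non-trivial deck transformation, $\alpha\in G$.

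It remains to choose $u$. For $y\in Y(\F_q)$, the value $u(y)$ is equidistributed in $\F_q$ as $u$ varies. Each simple root of $z^3+z^2-u(y)$ in $\F_q$ gives a rational point of $Y'$ above $y$. The mean number of such roots is
$$\frac1q\,\#\{z\in\F_q : z(3z+2)\ne0\}\ge\frac12.$$
So some $u$ satisfies $\#Y'(\F_q)\ge\frac12\#Y(\F_q)$.
\fin

\subs{5.2.--- On codes with a prescribed group of symmetries.}

A linear code is a {\it quasi-$G$ code} if it is preserved by a free action of $G$ on its coordinates. The Gilbert--Varshamov bound provides long codes of relative distance $\rho$ and rate $1-H_q(\rho)$, where $H_q$ is the $q$-ary entropy function. Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ82} beat this bound with Goppa's construction, and Stichtenoth \cite{Sti06} did so with transitive codes. The same construction now applies to every group, over an alphabet which does not depend on the group.

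\stat{Corollary 14}{Let $q\ge49$ be a square, let $G$ be a finite group, and put $\kappa=3/(2\sqrt q-3)$. For $0<\rho<1-\kappa$, there are quasi-$G$ codes over $\F_q$, of length tending to infinity, whose relative distance and rate are asymptotically at least $\rho$ and $1-\kappa-\rho$. If $q\ge169$, this rate exceeds $1-H_q(\rho)$ on a non-empty open interval which is independent of $G$.}

\pf{Proof} Take the curves $Y$ used in the proof of Theorem 1. The group $G$ acts freely on the $r|\Gamma|$ rational points above $\PP^1(\F_r)\setminus S$. Let $O$ be one orbit, viewed as a divisor, and let $\ell=r|\Gamma|-|G|$ be the number of remaining points. Evaluate the space $L(jO)$ at these points, with $j=\lfloor(1-\rho)\ell/|G|\rfloor$. This gives a quasi-$G$ code of length $\ell$, of minimum distance at least $\ell-j|G|$ and of dimension at least $j|G|+1-g(Y)$. By \eqref{genus},
$$\limsup\frac{g(Y)}\ell\le\frac{3r^2+3r+2}{2r(r^2-1)}\le\kappa,$$
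which proves the first assertion.

At $\rho=(q-1)/(2q-1)$, one has $H_q(\rho)-\rho=\log_q(2-1/q)$. For $r\ge13$, this is greater than $0.69/(2\log r)$. The latter exceeds $\kappa$ for $r=13$, and hence for all $r\ge13$, because $(2r-3)/\log r$ is increasing in that range.
\fin

\end{document}
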